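\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,mathtools,amsthm,amssymb}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tfHess}{\mathring{\operatorname{Hess}}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\HH}{\mathcal{H}^2}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\btr}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spann}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
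\theoremstyle{definition}
\newtheorem{bem}[thm]{Remark}

\begin{document}
\begin{center}
{\LARGE Optimal De\,Lellis--M\"uller type estimates\\ on the Minkowski lightcone\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We bound the $W^{2,2}$-distance between an arbitrary spacelike cross section of the standard Minkowski lightcone and its round cross section of reference in terms of the $L^2$-norm of the trace-free scalar second fundamental form. This removes all three hypotheses from a theorem of Wolff: the sign of the spacetime mean curvature, the a-priori bound on the conformal factor, and smallness. Up to a universal factor, the bound is optimal for all values of the parameters that enter it. We also prove the accompanying scaling invariant estimate without any curvature assumption, and show that its optimal constant is then $5$. In higher dimensions, such an estimate holds for all cross sections exactly when their dimension is at most $4$, and we determine the optimal constant in each case.
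\end{abstract}

\section{Introduction}

By a theorem of De\,Lellis--M\"uller \cite{DM}, a closed surface in $\R^3$ whose trace-free second fundamental form is small in $L^2$ is quantitatively close to a round sphere in $W^{2,2}$. Their result needs neither a curvature condition nor a pointwise a-priori bound.

Wolff \cite{W} found a counterpart for spacelike cross sections $\Sigma$ of the standard lightcone in $\R^{1,3}$. Such a cross section is the graph of a positive function $\omega$ on $\Sbb^2$. It carries a \emph{scalar second fundamental form} $A$, whose trace is the \emph{spacetime mean curvature} $\HH$ and whose trace-free part $\Ao$ vanishes exactly on the round cross sections. The mean value $\bZ$ of the position vector, called the \emph{associated $4$-vector}, singles out one round cross section $\omega_{\bZ}$. The main result \cite[Theorem 6.1]{W} is the estimate
\[
\norm{\omega-\omega_{\bZ}}_{W^{2,2}(\Sbb^2)}\le C(\kappa,\bZ)\,\btr{\Sigma}\,\norm{\Ao}_{L^2(\Sigma)}
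\]
under three hypotheses: $\HH\ge0$; $\Sigma$ is \emph{$\kappa$-bounded}, i.e., $(1+\kappa)^{-1}\le\omega/\omega_{\bZ}\le1+\kappa$; and $\btr{\Sigma}\norm{\Ao}^2_{L^2(\Sigma)}\le\varepsilon(\kappa)$. Related perturbative results for spheres of almost constant Gauss curvature are due to Nerz \cite[Appendix A]{Nerz} and Li--Tang \cite{LT}. Estimates for almost round surfaces also enter the recent work of Kr\"oncke--Wolff \cite{KW} on asymptotically Schwarzschildean lightcones.

Here, we remove all three hypotheses and determine the best possible bound. Set
\begin{align}\label{eq_deltaGamma}
\delta:=\Bigg(\frac{\btr{\Sigma}\,\norm{\Ao}^2_{L^2(\Sigma)}}{128\pi^2}\Bigg)^{1/2},\qquad
\Gamma:=\frac{\bZ^0}{\sqrt{-\eta(\bZ,\bZ)}},
\end{align}
where $\eta$ is the Minkowski metric. In Theorem \ref{thm_main} we show that \emph{every} spacelike cross section satisfies
\begin{align}\label{eq_intro_main}
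\norm{\omega-\omega_{\bZ}}_{W^{2,2}(\Sbb^2)}\le C\,\Gamma^2\,\frac{e^{2\delta}}{(1+\delta)^{3/2}}\,\btr{\Sigma}\,\norm{\Ao}_{L^2(\Sigma)}
\end{align}
with a universal constant $C$. For any prescribed values of $\btr{\Sigma}$, $\delta$ and $\Gamma$, there is a cross section with $\HH>0$ that satisfies the reverse inequality with another universal constant, see Theorem \ref{thm_optimal}. We also show that $\kappa$-boundedness follows from a bound on $\delta$, and that $\omega^{-1}-\omega_{\bZ}^{-1}$ obeys an estimate which is linear in $\norm{\Ao}_{L^2(\Sigma)}$ for all $\delta$.

Our second result concerns the scaling invariant estimate
\begin{align}\label{eq_intro_A}
\btr{\Sigma}\int_\Sigma\Big\lvert A-\frac{\fint_\Sigma\HH}{2}\gamma\Big\rvert^2\le C\,\btr{\Sigma}\int_\Sigma\btr{\Ao}^2,
\end{align}
where $\gamma$ is the induced metric. For $\HH\ge0$ it is proven in \cite[Theorem 4.11]{W} with the optimal constant $C=2$, following the almost-Schur lemma of De\,Lellis--Topping \cite{DT}. In \cite[Section 7]{W} it is asked whether an estimate of this type holds without a curvature assumption, for cross sections of any dimension $n\ge2$. We show that \eqref{eq_intro_A} always holds with $C=5$, and with no smaller constant. More generally, Theorem \ref{thm_schur} states that
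\begin{align}\label{eq_schur}
\int_\Sigma\Big(\HH-\fint_\Sigma\HH\Big)^2\le C_n\int_\Sigma\btr{\Ao}^2,\qquad C_n:=\frac{n(n+2)^2}{4(n-1)^3},
\end{align}
for $n=2,3,4$, that $C_2=8$, $C_3=\frac{75}{32}$ and $C_4=\frac43$ are optimal, and that no constant works for $n\ge5$.

The new cases are $n=2$ and $n=3$. For $n=4$ the argument is in substance that of Ge--Wang \cite{GW4}, and for $n\ge5$ we only observe that the counterexample of \cite{DT} can be placed on the lightcone. For $n=3$, Ge--Wang \cite{GW3} obtained the constant $\frac32$ for non-negative scalar curvature; see Ge--Wang--Wei \cite{GWW} for stronger inequalities under a sign condition and for examples in its absence. Without a sign condition, the sharp Sobolev inequality for the Paneitz operator on $\Sbb^3$ by Yang--Zhu \cite{YZ} and Hang--Yang \cite{HY} implies \eqref{eq_schur} with the larger constant $\frac{12}5$. Our proof strengthens their inequality, see Section \ref{sec_comments}.

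To prove \eqref{eq_schur}, we write $\int_\Sigma C_n\btr{\Ao}^2-(\HH)^2$ as a cubic form in $w=\omega^{(n-4)/3}$. A stereographic projection shows that this form is non-negative on $w-\min w$, an idea that we take from the analysis of the Paneitz operator in \cite{HY}. Adding $\min w$ back changes the leading part of the form by a multiple of a quadratic form, which can be diagonalized.

Unlike in \cite{W}, the proof of \eqref{eq_intro_main} does not pass through \eqref{eq_intro_A} and the Gauss curvature equation. It starts from the identity $\Ao=4\omega\,\tfHess\,\omega^{-1}$ of \cite[Remark 2.5]{W}, which we treat as a linear equation for $\omega^{-1}$. The main difficulty is to keep $\omega^{-1}$ away from zero. We show that $\omega$ can only be large at the ends of a long neck, and that a neck has a definite cost in area and in $\norm{\Ao}^2_{L^2(\Sigma)}$ per unit of conformal length.

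\medskip
\noindent Section \ref{sec_prelim} fixes the notation. We prove \eqref{eq_schur} in Section \ref{sec_estimate}, and the elliptic estimates for balanced cross sections in Section \ref{sec_elliptic}. The main result and its optimality are established in Section \ref{sec_main}. Section \ref{sec_comments} contains some final comments.

\section{Preliminaries}\label{sec_prelim}
\subsection{General setup}

We write $\mathrm{d}\Omega^2$ for the round metric on $\Sbb^n\subset\R^{n+1}$, $n\ge2$, and $\fint$ for mean values. Derivatives and integrals refer to $(\Sbb^n,\mathrm{d}\Omega^2)$ unless stated otherwise. A circle denotes the trace-free part of a symmetric $2$-tensor. The letters $C,c$ stand for positive constants that depend at most on $n$.

Let $f=\sum_lf_l$ be the decomposition of a smooth function into spherical harmonics, with $-\Delta f_l=\lambda_lf_l$ and $\lambda_l=l(l+n-1)$. The multiplicity $N_l$ of $\lambda_l$ is $2l+1$ for $n=2$ and $(l+1)^2$ for $n=3$. The Bochner formula and the addition theorem give
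\begin{align}\label{eq_harmonics}
\fint\btr{\tfHess f}^2=\frac{n-1}{n}\sum_{l\ge2}\lambda_l(\lambda_l-n)\fint f_l^2,\qquad \max f_l^2\le N_l\fint f_l^2.
\end{align}
In particular, $\norm{f}_{W^{2,2}}$ is equivalent to both $\norm{\Delta f}_{L^2}+\norm{f}_{L^2}$ and $\norm{\tfHess f}_{L^2}+\norm{f}_{L^2}$. For $n=2$ we will use that
\begin{align}\label{eq_telescope}
\sum_{l\ge2}\frac{N_l}{\lambda_l(\lambda_l-2)}=\sum_{l\ge2}\Big(\frac1{l^2-1}-\frac1{(l+1)^2-1}\Big)=\frac13.
\end{align}

For a metric $g$ and a positive function $f$, set $B_g(f):=f^{-1}\tfHess_gf$. The transformation law of the Hessian under a conformal change gives, cf.\ \cite{OS},
\begin{align}\label{eq_cocycle}
B_g(f\tilde f)=B_g(f)+B_{f^{-2}g}(\tilde f).
\end{align}

\subsection{Cross sections of the lightcone}

The spacelike cross sections of the future lightcone in $(\R^{1,n+1},\eta)$ are the graphs
\[
\Sigma=\Sigma_\omega=\{X=\omega(x)(1,x)\colon x\in\Sbb^n\}
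\]
of smooth functions $\omega>0$, and the induced metric is $\gamma=\omega^2\mathrm{d}\Omega^2$. We identify $\Sigma$ with $\Sbb^n$. Integrals over $\Sigma$, and the norms of $A$ and $\Ao$, are taken with respect to $\gamma$. The area radius $r$ is defined by $\btr{\Sigma}=\btr{\Sbb^n}r^n$, so that $r^n=\fint\omega^n$.

We recall some formulas from \cite{W0,W} and derive them for all $n$. The position vector $X$ is a null normal with null second fundamental form $\gamma$. Let $L$ be the null normal with $\eta(X,L)=2$, and let $\chi$ be its null second fundamental form. Then $A=n\chi$ and $\HH=\tr_\gamma A$. The time component of $\Hess_\gamma X=-\frac12\chi X-\frac12\gamma L$ shows that $\Ao=-2nB_\gamma(\omega)$. By the Gauss equation, the scalar curvature of $\gamma$ is $\mathrm{R}=\frac{n-1}{n}\HH$.

Now write $\gamma=v^{-2}g_0$ with $g_0=\mathrm{d}\Omega^2$ and $v=\omega^{-1}$. By \eqref{eq_cocycle} and the transformation law of the scalar curvature,
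\begin{align}\label{eq_AH}
\Ao=2n\,v^{-1}\tfHess_{g_0}v,\qquad
\HH=2n\Big(v\Delta_{g_0}v-\frac n2\btr{\nabla v}_{g_0}^2+\frac n2\sigma v^2\Big),
\end{align}
where $\sigma=1$ is the curvature of $g_0$. For $p\in\Sbb^n$, the metric $(1-x\cdot p)^{-2}\mathrm{d}\Omega^2$ on $\Sbb^n\setminus\{p\}$ is flat, and $\tfHess(1-x\cdot p)=0$. Hence \eqref{eq_AH} also holds, with $\sigma=0$, if $g_0$ is this flat metric and $v$ is again defined by $\gamma=v^{-2}g_0$.

We call $\Sigma$ \emph{round} if $\Ao=0$. By \eqref{eq_harmonics}, this means that $\omega^{-1}$ is an affine function of $x$. Finally, we recall that
\begin{align}\label{eq_yamabe}
\fint_\Sigma\HH\ge\frac{n^2}{r^2}.
\end{align}
For $n=2$ this is an equality by Gauss--Bonnet. For $n\ge3$ it is the sharp Sobolev inequality $\int_\Sigma\mathrm{R}\ge n(n-1)\btr{\Sbb^n}^{2/n}\btr{\Sigma}^{(n-2)/n}$ for conformally round metrics, in which equality holds only if $\Sigma$ is round, see \cite{Aubin,Talenti}.

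\subsection{Lorentz transformations and the associated $4$-vector}

Let $\Lambda\in\operatorname{SO}^+(1,n+1)$ and $\Lambda(\partial_t)=(\Gamma,\vec a)$, so that $\Gamma^2=1+\btr{\vec a}^2$. Put $\ell(x):=\Gamma-\vec a\cdot x$. The equation $\Lambda^{-1}(1,x)=\ell(x)(1,\Phi(x))$ defines a M\"obius transformation $\Phi$, and $\Lambda(\Sigma_\omega)=\Sigma_{\omega_\Lambda}$, where
\begin{align}\label{eq_lorentz}
\omega_\Lambda=\frac{\omega\circ\Phi}{\ell},\qquad
\btr{\Phi(x)-\Phi(y)}^2=\frac{\btr{x-y}^2}{\ell(x)\ell(y)},\qquad
\Phi^*\mathrm{d}\Omega^2=\ell^{-2}\mathrm{d}\Omega^2.
\end{align}
As an ambient isometry that preserves the lightcone, $\Lambda$ preserves $\gamma$ and $A$.

Let $n=2$. Following \cite[Section 3]{W}, we set
\[
\bZ:=\fint_\Sigma X=\frac1{r^2}\fint\omega^3\,(1,x),\qquad
r_{\bZ}:=\sqrt{-\eta(\bZ,\bZ)},\qquad
\omega_{\bZ}:=\frac{r_{\bZ}^2}{\bZ^0-\bZ^ix_i}.
\]
The vector $\bZ$ is timelike and future-pointing, and $\bZ(\Lambda(\Sigma))=\Lambda(\bZ(\Sigma))$. We call $\Sigma$ \emph{balanced} if
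\begin{align}\label{eq_balanced}
\fint x_i\,\omega^3=0\quad\text{for }i=1,2,3.
\end{align}
In this case $\omega_{\bZ}=r_{\bZ}=\fint\omega^3/\fint\omega^2$, so both $r$ and $r_{\bZ}$ lie between $\min\omega$ and $\max\omega$. For general $\Sigma$, let $\Lambda$ be the boost with $\Lambda(\partial_t)=\bZ/r_{\bZ}$. Then $\Gamma$ is the number in \eqref{eq_deltaGamma}, the cross section $\Sigma_{\tilde\omega}:=\Lambda^{-1}(\Sigma)$ is balanced, and
\begin{align}\label{eq_restframe}
\omega=\ell^{-1}\,\tilde\omega\circ\Phi,\qquad\omega_{\bZ}=\ell^{-1}r_{\bZ}.
\end{align}

\section{A scaling invariant estimate without curvature assumptions}\label{sec_estimate}

The aim of this section is the following theorem.

\begin{thm}\label{thm_schur}
Let $n\in\{2,3,4\}$. Then every spacelike cross section of the standard lightcone in $\R^{1,n+1}$ satisfies \eqref{eq_schur}, with equality if and only if it is round, and the constant $C_n$ is optimal. For $n\ge5$, there is no constant with which \eqref{eq_schur} holds for all spacelike cross sections.
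\end{thm}

For $n=2$ and $b\in\R$ we have $\btr{A-\frac b2\gamma}^2=\btr{\Ao}^2+\frac12(\HH-b)^2$. The case $n=2$ is thus equivalent to:

\begin{kor}\label{kor_five}
Every spacelike cross section of the standard lightcone in $\R^{1,3}$ satisfies
\[
\btr{\Sigma}\int_\Sigma\Big\lvert A-\frac{2}{r^2}\gamma\Big\rvert^2\le5\,\btr{\Sigma}\int_\Sigma\btr{\Ao}^2,
\]
with equality if and only if it is round. The constant $5$ is optimal.
\end{kor}

\subsection{A cubic form}

Let $g_0$ be the round metric ($\sigma=1$) or one of the flat metrics ($\sigma=0$) for which \eqref{eq_AH} holds, and let $\gamma=v^{-2}g_0$. With all operations taken with respect to $g_0$, we define
\[
q:=\frac{\btr{\nabla v}^2}{v},\qquad
T:=\sqrt{\tfrac{n}{n-1}}\,\tfHess\,v,\qquad
G:=\sqrt{\tfrac{n}{n-1}}\,\frac{(\mathrm{d}v\otimes\mathrm{d}v)^\circ}{v},
\]
so that $\btr{G}=q$. For a fixed $k\in\R$ we abbreviate $[f]:=\int_{\{v>0\}}v^{-k}f\dd\mu_{g_0}$. We consider two situations:
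\begin{enumerate}
\item[(a)] $g_0$ is round, and $v$ is smooth and positive on $\Sbb^n$.
\item[(b)] $n\in\{2,3\}$, $k=n-2$, $g_0$ is round or flat, and $v=\zeta^{12/(4-n)}\tilde v$, where $\tilde v>0$ and $\zeta\ge0$ are smooth and $\zeta$ has compact support.
\end{enumerate}
The following integrations by parts are standard. The first is the one behind the inequality of Lions--Villani \cite{LV}; see also Wang--Wei \cite[Section 3]{WW} for a recent use of similar identities.

\begin{lem}\label{lem_ibp}
In both situations,
\begin{align}
(k+1)[q^2]&=\tfrac{n+2}{n}[q\Delta v]+\tfrac{2(n-1)}{n}[\spann{T,G}],\label{eq_I1}\\
[v\Delta v]&=(k-1)[vq],\label{eq_I2}\\
[\btr{T}^2-k\spann{T,G}]&=[(\Delta v)^2-kq\Delta v-n\sigma vq].\label{eq_I3}
\end{align}
\end{lem}
\begin{proof}
Integrating the divergences of $v^{-k}q\nabla v$ and $v^{1-k}\nabla v$ gives \eqref{eq_I1} and \eqref{eq_I2}. Next, we pair the identity $\dive\tfHess\,v=\frac{n-1}{n}\mathrm{d}(\Delta v+n\sigma v)$ with $v^{-k}\nabla v$ and integrate by parts on both sides. This yields
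\[
[\btr{T}^2-k\spann{T,G}]=[(\Delta v+n\sigma v)(\Delta v-kq)],
\]
and \eqref{eq_I3} follows from \eqref{eq_I2}. In situation (b), each vector field whose divergence was integrated equals $\zeta^9$ times a smooth vector field, so there are no boundary terms.
\end{proof}

We define the non-negative quadratic expressions
\[
Q_\sigma(w):=\begin{cases}
9\btr{\tfHess\,w}^2+\frac94(\Delta w)^2&\text{if }n=2,\\[2pt]
\frac{15}{8}\btr{\tfHess\,w}^2+(\Delta w)^2+3\sigma\btr{\nabla w}^2&\text{if }n=3.
\end{cases}
\]

\begin{prop}\label{prop_cubic}
Let $n\in\{2,3\}$ and $w:=v^{(4-n)/3}$. In both situations,
\begin{align}\label{eq_cubic}
\int_{\{v>0\}}\big(C_n\btr{\Ao}^2-(\HH)^2\big)\dd\mu_\gamma=n^4\int\big(w\,Q_\sigma(w)-\sigma w^3\big)\dd\mu_{g_0}.
\end{align}
For $n=4$, in situation (a), the left-hand side equals $-4^4\btr{\Sbb^4}$.
\end{prop}
\begin{proof}
Let $k=n-2$, and set
\[
\beta:=\frac{n+2}{2(n-1)},\qquad\vartheta:=\frac{n-1}{3},\qquad\alpha:=\Delta v-\vartheta q,\qquad S:=T-\vartheta G.
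\]
Since $C_n=\frac{n}{n-1}\beta^2$, \eqref{eq_AH} shows that the left-hand side of \eqref{eq_cubic} is $4n^2[\beta^2\btr{T}^2-j^2]$, where
\[
j:=\Delta v-\tfrac n2q+\tfrac n2\sigma v=\alpha-\beta\vartheta q+\tfrac n2\sigma v.
\]
When we rewrite \eqref{eq_I1} and \eqref{eq_I3} in terms of $\alpha$ and $S$, the terms $[q^2]$ cancel. We are left with
\[
[\spann{S,G}]=-\beta[q\alpha],\qquad
[\btr{S}^2-\alpha^2+n\sigma vq]=(2\vartheta-k)[q\alpha-\spann{S,G}]=2\vartheta(\beta^2-1)[q\alpha],
\]
where we used $2\vartheta-k=\frac{4-n}{3}=2\vartheta(\beta-1)$. These two identities and \eqref{eq_I2} give
\begin{align*}
[\beta^2\btr{T}^2-j^2]
&=[\beta^2\btr{S}^2-\alpha^2]-2\beta\vartheta(\beta^2-1)[q\alpha]+n\sigma\big(3-\tfrac n2\big)[vq]-\tfrac{n^2}{4}\sigma[v^2]\\
&=(\beta-1)\big[\beta\btr{S}^2+\alpha^2+n(n-2)\sigma\btr{\nabla v}^2\big]-\tfrac{n^2}{4}\sigma[v^2],
\end{align*}
as $3-\frac n2-\beta=(n-2)(\beta-1)$. If $n=4$, then $\beta=1$ and the claim follows. If $n\in\{2,3\}$, then $w=v^s$ with $s=1-\vartheta$. Hence $w^3=v^{-k}v^2$ and
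\[
w(\Delta w)^2=s^2v^{-k}\alpha^2,\qquad
\tfrac{n}{n-1}w\btr{\tfHess\,w}^2=s^2v^{-k}\btr{S}^2,\qquad
w\btr{\nabla w}^2=s^2v^{-k}\btr{\nabla v}^2.
\]
It remains to insert $(\beta,s)=(2,\frac23)$ for $n=2$, and $(\beta,s)=(\frac54,\frac13)$ for $n=3$.
\end{proof}

The left-hand side of \eqref{eq_cubic} does not depend on the choice of $g_0$. This gives a cubic version of the fact that the Paneitz energy on $\Sbb^3$ is non-negative on functions with a zero, cf.\ \cite{HY}.

\begin{lem}\label{lem_zero}
Let $n\in\{2,3\}$, and let $w_0\ge0$ be a smooth function on $\Sbb^n$ that vanishes at some point $p$. Then $\fint w_0\,Q_1(w_0)\ge\fint w_0^3$.
\end{lem}
\begin{proof}
For small $\rho>0$, choose a cut-off function $0\le\zeta\le1$ that vanishes on $B_\rho(p)$, equals $1$ outside of $B_{2\rho}(p)$, and satisfies $\rho\btr{\nabla\zeta}+\rho^2\btr{\Hess\zeta}\le C$. For $\varepsilon>0$, let $w:=\zeta^4(w_0+\varepsilon)$ and $\gamma:=w^{-6/(4-n)}\mathrm{d}\Omega^2$ on $\{\zeta>0\}$. We are in situation (b) both for the round metric and for the flat metric on $\Sbb^n\setminus\{p\}$. For the flat metric, the right-hand side of \eqref{eq_cubic} is non-negative. The same therefore holds for the round metric, i.e., $\fint w\,Q_1(w)\ge\fint w^3$.

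Letting $\varepsilon\to0$, we obtain this inequality for $\zeta^4w_0$. As $w_0$ and $\nabla w_0$ vanish at $p$, the functions $\zeta^4w_0$ are bounded in $C^2$ independently of $\rho$. They agree with $w_0$ outside of $B_{2\rho}(p)$, so the claim follows as $\rho\to0$.
\end{proof}

\subsection{Proof of the estimate}

We will derive \eqref{eq_schur} from the following inequality, which is stronger if $n\ge3$.

\begin{prop}\label{prop_sobolev}
For $n\in\{2,3,4\}$, every spacelike cross section satisfies
\[
\int_\Sigma(\HH)^2-C_n\int_\Sigma\btr{\Ao}^2\le n^4\btr{\Sbb^n}\,r^{n-4}.
\]
For $n\in\{2,3\}$, equality holds only if $\Sigma$ is round.
\end{prop}

We first isolate an elementary step.

\begin{lem}\label{lem_elementary}
Let $w$ be a non-constant continuous function on $\Sbb^n$ with $\fint w=1$ and $m:=\min w>0$. Set $d:=1-m$ and $\mathcal V:=\fint(w-1)^2$. If $P$ is a number with $P\ge135\mathcal V$ and $P\ge\frac92d^2$, then
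\[
Y:=1-d^3-mP<\Big(\fint w^{-9}\Big)^{-1/3}.
\]
\end{lem}
\begin{proof}
Note that $Y=m^3+m(3d-P)$, and that the right-hand side is larger than $m^3$. We may thus assume $P<3d$ and $Y>0$. For $s>0$ we have
\[
s^{-9}=1-9(s-1)+\phi(s)(s-1)^2,\qquad\phi(s):=\sum_{i=1}^9i\,s^{i-10}.
\]
Since $\phi$ is decreasing, $\fint w^{-9}\le1+\phi(m)\mathcal V$.

If $m\ge0.7$, then $\phi(m)\le\phi(0.7)=(0.7^{-9}-3.7)/0.09<240$, as $0.7^{-9}<25$. Hence
\[
\Big(\fint w^{-9}\Big)^{-1/3}\ge1-80\mathcal V\ge1-\tfrac{80}{135}P\ge1-mP>Y.
\]

If $m<0.7$, then $d>0.3$ and $z:=P/d^2\in[\frac92,10]$. On the one hand,
\[
Y=m\big(1+d-(z-1)d^2\big)\le m.
\]
On the other hand, with $y:=d/m$,
\[
\frac{Y}{m^3}=1+3y-(z-3)y^2\le1+\frac{9}{4(z-3)}.
\]
As $\phi(m)\mathcal V\le m^{-9}d^{-2}\mathcal V\le m^{-9}\frac{z}{135}$, we conclude that
\[
Y^3\fint w^{-9}\le m^3+\frac{z}{135}\Big(1+\frac{9}{4(z-3)}\Big)^3.
\]
The logarithmic derivative of the last term is $\frac1z-\frac{27}{(4z-3)(z-3)}$. It has the sign of $4z^2-42z+9$, which is negative on $[\frac92,10]$. So the last term is at most its value $\frac{25}{48}$ at $z=\frac92$, and $0.343+\frac{25}{48}<1$.
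\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sobolev}]
For $n=4$, equality holds by Proposition \ref{prop_cubic}. Let $n\in\{2,3\}$, $s=\frac{4-n}{3}$ and $w=\omega^{-s}$.

We first choose a Lorentz frame. For a future-pointing unit timelike vector $e=(\Gamma,\vec a)$, consider
\[
\int_\Sigma(-\eta(X,e))^{-n-s}=\int_{\Sbb^n}w\,(\Gamma-\vec a\cdot x)^{-n-s}.
\]
Since $\Gamma-\vec a\cdot x\le2/\Gamma$ on a ball of radius $1/\Gamma$, this function of $e$ is at least $c\,\Gamma^s\min w$, and thus attains its minimum. The claim is invariant under Lorentz transformations and scaling. We may therefore assume that the minimum is attained at $e=\partial_t$, and that $\fint w=1$. Differentiating in $\vec a$ gives $\fint x_iw=0$, so $w=1+\sum_{l\ge2}w_l$. If $w$ is constant, then $\Sigma$ is round and equality holds. Assume from now on that $w$ is not constant.

Let $m,d,\mathcal V$ be as in Lemma \ref{lem_elementary}, and let $P:=\fint Q_1(w)-3\mathcal V$. By \eqref{eq_harmonics}, we have $P=\sum_{l\ge2}P_l\fint w_l^2$, where
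\begin{align*}
P_l&=\tfrac{27}{4}\lambda_l^2-9\lambda_l-3\ge\tfrac{27}{4}\lambda_l(\lambda_l-2)&&\text{if }n=2,\\
P_l&=\tfrac94\lambda_l^2-\tfrac34\lambda_l-3=\tfrac34N_l(3\lambda_l-4)\ge\tfrac94N_l\,l(l+1)&&\text{if }n=3.
\end{align*}
In both cases $P_l\ge P_2\ge135$, so $P\ge135\mathcal V$. In both cases $\sum_{l\ge2}N_l/P_l\le\frac29$, where we use \eqref{eq_telescope} for $n=2$. Thus \eqref{eq_harmonics} and the Cauchy--Schwarz inequality give $d^2\le\frac29P$.

Since $Q_1(w-m)=Q_1(w)$, Lemma \ref{lem_zero} yields
\[
\fint w\,Q_1(w)\ge\fint(w-m)^3+m(P+3\mathcal V).
\]
Moreover, $\fint w^3-\fint(w-m)^3=1-d^3+3m\mathcal V$. By Lemma \ref{lem_elementary},
\[
\fint w^3-\fint w\,Q_1(w)\le1-d^3-mP<\Big(\fint w^{-9}\Big)^{-1/3}.
\]
For $n=3$, the right-hand side is $r^{-1}$. For $n=2$, it is at most $(\fint w^{-3})^{-1}=r^{-2}$ by H\"older's inequality. The claim now follows from \eqref{eq_cubic}.
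\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_schur}]
By \eqref{eq_yamabe},
\[
\int_\Sigma\Big(\HH-\fint_\Sigma\HH\Big)^2=\int_\Sigma(\HH)^2-\btr{\Sigma}\Big(\fint_\Sigma\HH\Big)^2\le\int_\Sigma(\HH)^2-n^4\btr{\Sbb^n}r^{n-4},
\]
so Proposition \ref{prop_sobolev} gives \eqref{eq_schur}. If $\Sigma$ is round, both sides vanish. Otherwise, Proposition \ref{prop_sobolev} is strict for $n=2,3$, and \eqref{eq_yamabe} is strict for $n=4$.

\emph{Optimality for $n=2,3$.} Consider $w=(x_1^2+\varepsilon^2)^{1/2}$ and $v=w^{3/(4-n)}$ as $\varepsilon\to0$. Then $\btr{\nabla w}\le1$ and $\btr{\Hess w}\le C(1+\varepsilon^2w^{-3})$. Since $\int w^{-5}\le C\varepsilon^{-4}$, the integral $\int w\,Q_1(w)$ stays bounded. Hence
\[
\int_\Sigma(\HH)^2=C_n\int_\Sigma\btr{\Ao}^2+O(1)
\]
by \eqref{eq_cubic}. In the notation of the proof of Proposition \ref{prop_cubic}, $[\btr{S}^2]$ stays bounded as well, whereas $[\btr{G}^2]=s^{-4}\int w^{-1}\btr{\nabla w}^4\to\infty$ by Fatou's lemma. Therefore
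\[
\int_\Sigma\btr{\Ao}^2=4n(n-1)[\btr{S+\vartheta G}^2]\to\infty.
\]
Finally, $\btr{\Sigma}^{-1}(\int_\Sigma\HH)^2$ stays bounded. Indeed, for $n=2$ we have $\int_\Sigma\HH=16\pi$ and $\btr{\Sigma}\ge c$. For $n=3$,
\[
\int_\Sigma\HH=\int\big(27w^{-5}\btr{\nabla w}^2+9w^{-3}\big)\le C\varepsilon^{-4},\qquad\btr{\Sigma}=\int w^{-9}\ge c\,\varepsilon^{-8}.
\]
So the quotient of the two integrals in \eqref{eq_schur} tends to $C_n$.

\emph{Optimality for $n=4$.} As in \cite{DT,W}, let $v=1+\varepsilon f$ for a spherical harmonic $f\neq0$ of degree $l\ge2$. By \eqref{eq_AH} and \eqref{eq_harmonics}, the quotient tends to $\frac43(1-4/\lambda_l)$ as $\varepsilon\to0$. Now let $l\to\infty$.

\emph{Failure for $n\ge5$.} Following \cite[Section 3]{DT}, we join two spheres of different radii by a thin neck. Fix a smooth function $0\le\zeta\le1$ with $\zeta=1$ on $\{x_1\ge\frac12\}$ and $\zeta=0$ on $\{x_1\le-\frac12\}$. For large $\Gamma$, let
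\[
v:=\zeta\ell_++2(1-\zeta)\ell_-,\qquad\ell_\pm:=\Gamma\mp\sqrt{\Gamma^2-1}\,x_1.
\]
On $\{\btr{x_1}\le\frac12\}$ we have $v\ge\Gamma/2$ and $\btr{\Hess v}\le C\Gamma$, and $\Ao$ vanishes elsewhere. Hence $\int_\Sigma\btr{\Ao}^2\le C\Gamma^{4-n}\to0$ as $\Gamma\to\infty$. On the two remaining caps, $\HH$ equals $n^2$ and $4n^2$, and their volumes tend to $\btr{\Sbb^n}$ and $2^{-n}\btr{\Sbb^n}$, respectively. So the left-hand side of \eqref{eq_schur} stays away from zero.
\end{proof}

\section{Elliptic estimates on $\Sbb^2$ for balanced cross sections}\label{sec_elliptic}

From now on $n=2$ and $v=\omega^{-1}$. We set
\[
E:=2\fint\btr{\tfHess\,v}^2=\frac{1}{32\pi}\norm{\Ao}^2_{L^2(\Sigma)},\qquad\text{so that}\quad\delta=r\sqrt E.
\]
Note that $r\delta$ is a fixed multiple of $\btr{\Sigma}\norm{\Ao}_{L^2(\Sigma)}$. This section is devoted to the following proposition.

\begin{prop}\label{prop_balanced}
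Every balanced cross section satisfies
\[
\max\omega\le C\,r\,\frac{e^\delta}{(1+\delta)^{1/2}},\qquad
\norm{\omega-r_{\bZ}}_{W^{2,2}(\Sbb^2)}\le C\,r\delta\,\frac{e^{2\delta}}{(1+\delta)^{3/2}}.
\]
\end{prop}

\subsection{A linear estimate for the inverse conformal factor}

The quantity $E$ does not see the first spherical harmonics of $v$. They are controlled by the balancing condition.

\begin{lem}\label{lem_linear}
If $\Sigma$ is balanced, then $\max v-\min v\le4\sqrt E$ and $\norm{v-r_{\bZ}^{-1}}_{W^{2,2}(\Sbb^2)}\le C\sqrt E$.
\end{lem}
\begin{proof}
Write $v=b+y+f$, where $b=\fint v$, $y=\vec b\cdot x$, and $f$ contains the harmonics of degree $l\ge2$. By \eqref{eq_harmonics}, \eqref{eq_telescope} and the Cauchy--Schwarz inequality, $\varepsilon:=\max\btr{f}\le\sqrt{E/3}$.

We claim that $\btr{\vec b}\le\frac94\varepsilon$, and may assume $\btr{\vec b}>2\varepsilon$. Evaluating $v>0$ at the minimum point of $y$ then shows $b>\varepsilon$. The function $\rho(s):=(s^2+sb+b^2)/(sb)^3$ is positive and decreasing on $(0,\infty)$, and $b^{-3}-s^{-3}=(s-b)\rho(s)$. By \eqref{eq_balanced},
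\[
0=\fint y\,(b^{-3}-v^{-3})=\fint y\,(y+f)\,\rho(v).
\]
Let $\rho_0:=\rho(b-\varepsilon)$. Where the last integrand is negative, $y$ and $y+f$ have opposite signs, so $\btr{y}+\btr{y+f}\le\varepsilon$. At such points $\btr{y}\le\varepsilon$ and $v\ge b-\varepsilon$, and the integrand is at least $-\frac14\varepsilon^2\rho_0$. Where $y<-2\varepsilon$, we have $v<b-\varepsilon$, and the integrand is larger than $2\varepsilon^2\rho_0$. Since $y$ is uniformly distributed on $[-\btr{\vec b},\btr{\vec b}]$, it follows that
\[
2\varepsilon^2\big(\btr{\vec b}-2\varepsilon\big)<\tfrac14\varepsilon^2\cdot2\varepsilon.
\]
This forces $\varepsilon>0$ and proves the claim.

Hence $\btr{v-b}\le\frac{13}{4}\sqrt{E/3}\le2\sqrt E$, which is the first estimate. As $r_{\bZ}^{-1}$ lies in the range of $v$, the second follows from the equivalence of norms noted after \eqref{eq_harmonics}.
\end{proof}

For $\delta<\frac14$, Lemma \ref{lem_linear} bounds $\omega/r$ from above. For larger $\delta$ we need a different argument.

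\subsection{An estimate along necks}

We use the Lorentz invariant measure
\[
\mathrm{d}\nu:=\frac1{4\pi}\Big(1+\frac18\btr{\Ao}^2\Big)\dd\mu_\gamma=\frac1{4\pi}\big(\omega^2+2\btr{\tfHess\,v}^2\big)\dd\mu_{\Sbb^2},\qquad N:=\nu(\Sigma)=r^2+E.
\]
Fix $p_+,p_-\in\Sbb^2$ with $D:=\btr{p_+-p_-}\ge1$. On $\Sbb^2\setminus\{p_\pm\}$ define
\[
\tau:=\ln\frac{\btr{x-p_-}}{\btr{x-p_+}},\qquad
\varrho:=\frac{\btr{x-p_+}\btr{x-p_-}}{D},\qquad V:=\frac v\varrho.
\]
As $\varrho\,e^{\btr{\tau}}=D^{-1}\max_\pm\btr{x-p_\pm}^2$, we have
\begin{align}\label{eq_rho}
\tfrac14e^{-\btr{\tau}}\le\varrho\le4e^{-\btr{\tau}}.
\end{align}
There is an angular coordinate $\varphi$ such that $(\tau,\varphi)$ identifies $\Sbb^2\setminus\{p_\pm\}$ with $\R\times\Sbb^1$, and
\begin{align}\label{eq_cylinder}
\gamma=\frac{\mathrm{d}\tau^2+\mathrm{d}\varphi^2}{V^2},\qquad
\mathrm{d}\nu\ge\frac1{4\pi}\big(V^{-2}+h^2\big)\dd\tau\dd\varphi,\qquad
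h:=V+V_{\varphi\varphi}-V_{\tau\tau}.
\end{align}
Indeed, by \eqref{eq_lorentz}, a Lorentz transformation applied to both $\Sigma$ and $p_\pm$ preserves $V$ and changes $\tau$ by a constant. It thus suffices to check \eqref{eq_cylinder} for $p_-=-p_+$. Then $(\tau,\varphi)$ are Mercator coordinates and $\varrho=1/\cosh\tau$. By \eqref{eq_cocycle},
\[
\Ao=4B_{\mathrm{d}\tau^2+\mathrm{d}\varphi^2}(V)-2(\mathrm{d}\tau^2-\mathrm{d}\varphi^2),
\]
and so $\frac18\btr{\Ao}^2\dd\mu_\gamma=(h^2+4V_{\tau\varphi}^2)\dd\tau\dd\varphi$.

Let a bar denote the mean value in $\varphi$. Then $\bar V-\bar V''=\bar h\in L^2(\R)$, and $\bar Ve^{\mp\tau}\to v(p_\pm)/D$ as $\tau\to\pm\infty$. With $\mathcal G(\tau):=\frac12e^{-\btr{\tau}}$, the function $\mathcal G*\bar h$ is a bounded solution of the same equation. Therefore
\begin{align}\label{eq_ode}
\bar V(\tau)=\frac1D\Big(\frac{e^\tau}{\omega(p_+)}+\frac{e^{-\tau}}{\omega(p_-)}\Big)+(\mathcal G*\bar h)(\tau).
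\end{align}

The next lemma does not require $\Sigma$ to be balanced. It bounds $\omega(p_+)\omega(p_-)$, and shows that little of the measure $\nu$ is left outside of the neck when this bound is almost attained.

\begin{lem}\label{lem_neck}
Let $\tau_\pm\le\ln\omega(p_\pm)$ be real numbers, and $U:=\{\tau>\tau_+\}\cup\{\tau<-\tau_-\}\cup\{V\le\frac13\}$. Then
\[
\nu(U)\le2(N+2-\tau_+-\tau_-).
\]
\end{lem}
\begin{proof}
The claim is trivial unless $I:=[-\tau_-,\tau_+]$ has positive length $\btr{I}=\tau_++\tau_-$. The function $\psi:=\mathcal G*\mathbf 1_I$ satisfies $0\le\psi\le1$, $\psi\le\frac12$ outside of $I$, and $\int_\R\psi=\btr{I}$. Integrating \eqref{eq_ode} over $I$ gives
\begin{align}\label{eq_neck1}
\int_I\bar V\le2+\int_\R\psi\bar h.
\end{align}
We claim that, pointwise on the cylinder,
\begin{align}\label{eq_neck2}
\mathbf 1_I(\tau)(3-2V)+\psi(\tau)(2h-1)\le\big(1-\tfrac12\mathbf 1_U\big)\big(V^{-2}+h^2\big).
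\end{align}
Outside of $U$, this follows from $3-2V\le V^{-2}$ and $2h-1\le h^2$. If $\tau\notin I$, the left-hand side is at most $\frac12h^2$. If $\tau\in I$ and $V\le\frac13$, we use $2h-1\le\frac12h^2+1$ to bound it by $4+\frac12h^2\le\frac12(V^{-2}+h^2)$.

Now integrate \eqref{eq_neck2} against $\frac1{2\pi}\mathrm{d}\tau\dd\varphi$. By \eqref{eq_neck1}, the left-hand side gives at least $2\btr{I}-4$. By \eqref{eq_cylinder}, the right-hand side gives at most $2N-\nu(U)$.
\end{proof}

On a balanced cross section, the two ends of the neck can be compared. This halves the exponent in the bound for $\max\omega$.

\begin{lem}\label{lem_max}
Let $\Sigma$ be balanced, with $r^2=E=\delta\ge\frac18$. Then $M:=\max\omega$ satisfies
\[
M\le Ce^\delta,\qquad M^{7/2}\int\omega^{1/2}\dd\nu\le Ce^{4\delta}.
\]
\end{lem}
\begin{proof}
Choose $p_+$ with $\omega(p_+)=M$. Let $M'$ be the maximum of $\omega$ on the hemisphere $H:=\{x\cdot p_+\le0\}$, attained at $p_-\in H$. Then $D\ge\sqrt2$ and $N=2\delta$. Set
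\[
W:=N+3-\ln(MM').
\]
For $s\ge0$, let $U_s$ be the set from Lemma \ref{lem_neck} for $\tau_+=\ln M-s$ and $\tau_-=\ln M'-s$. The lemma shows that $W\ge1$ and
\begin{align}\label{eq_Us}
\nu(U_s)\le2(W+2s).
\end{align}

Outside of $U_s$, \eqref{eq_rho} gives $\omega=(\varrho V)^{-1}<12e^{\btr{\tau}}\le12Me^{-s}$. On $H$ we have $e^\tau\le\sqrt2$, and thus $e^{\btr{\tau}}\le2e^{-\tau}$. Hence $\omega<24M'e^{-s}$ on $H\setminus U_s$. The layer cake formula and \eqref{eq_Us} yield
\begin{align}\label{eq_layer}
\begin{split}
\int\omega^{1/2}\dd\nu&\le\tfrac12(12M)^{1/2}\int_0^\infty e^{-s/2}\nu(U_s)\dd s\le CWM^{1/2},\\
\int_H\omega\dd\nu&\le24M'\int_0^\infty e^{-s}\nu(U_s)\dd s\le CWM'.
\end{split}
\end{align}

Next, we show that $\omega$ remains large on average near $p_+$. Let $\tau\ge\ln M$. Then
\[
\mathcal G(\tau-\tau')\le\tfrac12\min\{1,e^{\tau'-\ln M}\}=\frac12\int_0^\infty e^{-s}\,\mathbf 1_{\{\tau'>\ln M-s\}}\dd s.
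\]
By \eqref{eq_cylinder}, the integral of $\bar h^2$ over $(\ln M-s,\infty)$ is at most $2\nu(U_s)$. As $\int_\R\mathcal G=1$, we obtain
\[
(\mathcal G*\bar h)(\tau)^2\le(\mathcal G*\bar h^2)(\tau)\le\int_0^\infty e^{-s}\nu(U_s)\dd s\le6W.
\]
Moreover, $M\ge r$ and Lemma \ref{lem_linear} give $(MM')^{-1}\le r^{-1}(r^{-1}+4\sqrt E)\le12$. So \eqref{eq_ode} implies $\bar V(\tau)\le e^\tau/M+15\sqrt W$ for $\tau\ge\ln M$. In particular,
\[
\bar V(\tau)\le\frac{2e^\tau}{M}\qquad\text{for }\tau\ge\tau_0:=\ln\big(15M\sqrt W\big).
\]
On $\{\tau\ge\tau_0\}$ we have $\btr{x-p_+}\le2e^{-\tau_0}<1$, and hence $x\cdot p_+\ge\frac12$. We also have $\omega^3\dd\mu_{\Sbb^2}=\varrho^{-1}V^{-3}\dd\tau\dd\varphi$. By \eqref{eq_rho} and Jensen's inequality,
\[
\int_{\Sbb^2\setminus H}(x\cdot p_+)\,\omega^3\ge c\int_{\tau_0}^\infty e^\tau\,\bar V^{-3}\dd\tau\ge c\,\frac MW.
\]
By the balancing condition, the left-hand side equals $\int_H\btr{x\cdot p_+}\,\omega^3\le4\pi\int_H\omega\dd\nu$. Comparing with \eqref{eq_layer}, we find $M\le CW^2M'$. By the definition of $W$, this means
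\[
M^2\le CW^2MM'\le CW^2e^{-W}e^{2\delta}.
\]
Hence $WM^4\le CW^5e^{-2W}e^{4\delta}\le Ce^{4\delta}$. Both claims follow from this, from $W\ge1$, and from \eqref{eq_layer}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_balanced}]
It suffices to bound $M=\max\omega$ and the $L^2$-norms of $\omega-r_{\bZ}$ and of
\[
\Delta\omega=-\omega^2\Delta v+2\omega^3\btr{\nabla v}^2=-\omega^2(\Delta v-2q).
\]

Let first $\delta\le\frac18$. By Lemma \ref{lem_linear}, $\btr{rv-1}\le4\delta\le\frac12$. So $M\le2r$ and $\btr{\omega-r_{\bZ}}\le4M^2\sqrt E\le16r\delta$. Lemma \ref{lem_linear} and the Sobolev embedding give $\norm{\Delta v}_{L^2}+\norm{\nabla v}_{L^4}\le C\sqrt E$. Hence $\norm{\Delta\omega}_{L^2}\le C(r^2\sqrt E+r^3E)\le Cr\delta$.

Now let $\delta\ge\frac18$. Both claims are invariant under scaling, so we may assume $r^2=E=\delta$. They then reduce to $M\le Ce^\delta$, which holds by Lemma \ref{lem_max}, and to $\norm{\omega-r_{\bZ}}_{W^{2,2}}\le Ce^{2\delta}$. We use Lemma \ref{lem_ibp} with $n=2$ and $k=\frac12$. Combining \eqref{eq_I3} with one quarter of \eqref{eq_I1} gives
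\[
\big[(\Delta v)^2-q\Delta v+\tfrac38q^2\big]=\big[\btr{T}^2-\tfrac14\spann{T,G}+2vq\big].
\]
The quadratic form in $(\Delta v,q)$ on the left is positive definite, and $\btr{G}=q$. By Young's inequality,
\[
[(\Delta v)^2+q^2]\le C[\btr{T}^2+v^2]\le C\int\omega^{1/2}\dd\nu+C\max v^{3/2}.
\]
Lemma \ref{lem_linear} shows $\max v\le r^{-1}+4\sqrt E\le12\sqrt\delta$. Together with Lemma \ref{lem_max}, we obtain
\[
\norm{\Delta\omega}^2_{L^2}\le CM^{7/2}[(\Delta v)^2+q^2]\le Ce^{4\delta}+C\delta^{3/4}e^{7\delta/2}\le Ce^{4\delta}.
\]
Since $\btr{\omega-r_{\bZ}}\le M\le Ce^\delta$, this completes the proof.
\end{proof}

\section{The optimal De\,Lellis--M\"uller type estimate}\label{sec_main}

We can now prove the main result. Recall the definition \eqref{eq_deltaGamma} of $\delta$ and $\Gamma$.

\begin{thm}\label{thm_main}
There is a universal constant $C$ such that every spacelike cross section $\Sigma=\Sigma_\omega$ of the future lightcone in $\R^{1,3}$, with associated $4$-vector $\bZ$, satisfies
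\begin{align}
\norm{\omega-\omega_{\bZ}}_{W^{2,2}(\Sbb^2)}&\le C\,\Gamma^2\,\frac{e^{2\delta}}{(1+\delta)^{3/2}}\,\btr{\Sigma}\,\norm{\Ao}_{L^2(\Sigma)},\label{eq_main1}\\
\norm{\omega^{-1}-\omega_{\bZ}^{-1}}_{W^{2,2}(\Sbb^2)}&\le C\,\Gamma\,\norm{\Ao}_{L^2(\Sigma)}.\label{eq_main2}
\end{align}
Moreover, $\Sigma$ is $\kappa$-bounded with $\kappa=C\delta(1+\delta)^{-1/2}e^\delta$.
\end{thm}
\begin{proof}
Let $\tilde\omega$, $\ell$ and $\Phi$ be as in \eqref{eq_restframe}. The balanced cross section $\Sigma_{\tilde\omega}$ has the same $r$, $r_{\bZ}$, $E$ and $\delta$ as $\Sigma$. With $f:=\tilde\omega-r_{\bZ}$ and $J:=\ell^{-1}$, we have
\[
u:=\omega-\omega_{\bZ}=J\cdot(f\circ\Phi).
\]
Note that $\frac1{2\Gamma}\le\ell\le2\Gamma$, $\btr{\nabla\ell}^2=2\Gamma\ell-\ell^2-1\le2\Gamma\ell$ and $\btr{\Delta\ell}\le2\Gamma$. Thus
\[
J\le2\Gamma,\qquad\btr{\nabla J}\le4\Gamma^2,\qquad\btr{\Delta J}\le12\Gamma^2J.
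\]
Since $\Phi^*\mathrm{d}\Omega^2=J^2\mathrm{d}\Omega^2$, we have $\btr{\nabla(f\circ\Phi)}=J\,\btr{\nabla f}\circ\Phi$ and $\Delta(f\circ\Phi)=J^2(\Delta f)\circ\Phi$. It follows that
\[
\btr{\Delta u}+\btr{u}\le C\,\Gamma^2J\,\big(\btr{\Delta f}+\btr{\nabla f}+\btr{f}\big)\circ\Phi.
\]
As $J^2$ is the Jacobian of $\Phi$, this gives $\norm{u}_{W^{2,2}}\le C\,\Gamma^2\norm{f}_{W^{2,2}}$. Now \eqref{eq_main1} follows from Proposition \ref{prop_balanced}.

By Lemma \ref{lem_linear}, the function $\omega^{-1}-\omega_{\bZ}^{-1}=\ell\cdot(\tilde\omega^{-1}-r_{\bZ}^{-1})\circ\Phi$ is bounded in absolute value by $8\Gamma\sqrt E$. Its trace-free Hessian is that of $\omega^{-1}$, and has $L^2$-norm $\sqrt{2\pi E}$. This proves \eqref{eq_main2}.

Finally, both $\omega/\omega_{\bZ}=(\tilde\omega\circ\Phi)/r_{\bZ}$ and its inverse are at most $\max\tilde\omega/\min\tilde\omega$. By Lemma \ref{lem_linear} this is at most $1+4\sqrt E\max\tilde\omega$, and Proposition \ref{prop_balanced} gives the stated value of $\kappa$.
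\end{proof}

The estimate \eqref{eq_main1} cannot be improved, not even under the assumption $\HH>0$. The examples are the metrics of the King--Rosenau solution to Ricci flow \cite{King,Rosenau}, boosted along their axis.

\begin{thm}\label{thm_optimal}
There is a universal constant $c>0$ with the following property. For all $r>0$, $\delta>0$ and $\Gamma\ge1$, there is a spacelike cross section with these values of $r$, $\delta$ and $\Gamma$ such that $\HH>0$ and
\[
\norm{\omega-\omega_{\bZ}}_{W^{2,2}(\Sbb^2)}\ge c\,\Gamma^2\,\frac{e^{2\delta}}{(1+\delta)^{3/2}}\,\btr{\Sigma}\,\norm{\Ao}_{L^2(\Sigma)}.
\]
\end{thm}
\begin{proof}
By scaling, it is enough to prescribe $\delta$ and $\Gamma$. For $\xi>0$ and $k:=\tanh\xi$, let
\[
\tilde\omega:=(1-k^2x_3^2)^{-1/2}.
\]
This function is even, so $\Sigma_{\tilde\omega}$ is balanced. By \eqref{eq_AH},
\[
\HH=4(1+k^2)-8k^2\frac{1-x_3^2}{1-k^2x_3^2}\ge4(1-k^2)>0.
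\]
Direct integration gives $r^2=\xi/k$ and $r_{\bZ}=\sinh\xi/\xi$. Substituting $ky=\tanh s$, we find
\[
E=\int_0^1\frac{k^4(1-y^2)^2}{(1-k^2y^2)^3}\dd y=\frac1k\int_0^\xi\Big(1-\frac{\cosh^2s}{\cosh^2\xi}\Big)^2\dd s\le k^3\xi.
\]
Thus $\delta\le k\xi\le\xi$. Moreover, $\delta$ is continuous in $\xi$ and tends to infinity with $\xi$, so it takes every positive value. The function $e^{2\delta}(1+\delta)^{-3/2}$ is increasing, and $\xi/(1+\xi)\le k$. Hence
\begin{align}\label{eq_opt1}
r\delta\,\frac{e^{2\delta}}{(1+\delta)^{3/2}}\le k^{1/2}\Big(\frac{\xi}{1+\xi}\Big)^{3/2}e^{2\xi}\le k^2e^{2\xi}\le4\sinh^2\xi.
\end{align}

As a function of $x_3\in[0,1]$, $\tilde\omega$ increases from $1$ to $\cosh\xi$, and
\[
\btr{\nabla\tilde\omega}^2=\frac{\tilde\omega^2}{\cosh^2\xi}\,(\tilde\omega^2-1)(\cosh^2\xi-\tilde\omega^2).
\]
Let $y_0\in(0,1)$ be the height at which $\tilde\omega^2=1+\frac12\sinh^2\xi$. There we have $\btr{\nabla\tilde\omega}^2\ge\frac18\sinh^4\xi$. We also have $\tilde\omega(y_0)\ge r_{\bZ}$, as a comparison of Taylor coefficients shows $\xi^{-2}\sinh^2\xi\le1+\frac13\sinh^2\xi$.

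Let $\Sigma_\omega$ be the image of $\Sigma_{\tilde\omega}$ under the boost with $\vec a=(0,0,a)$, $a=\sqrt{\Gamma^2-1}$. In terms of $y:=\Phi(x)_3$ we have $\ell^{-1}=\Gamma+ay$, and so
\[
u:=\omega-\omega_{\bZ}=(\Gamma+ay)\big(\tilde\omega(y)-r_{\bZ}\big).
\]
At $y=y_0$, both factors are non-negative and non-decreasing in $y$. At this height we thus get
\begin{align}\label{eq_opt2}
\btr{\nabla u}=(\Gamma+ay_0)\sqrt{1-y_0^2}\;\frac{\mathrm{d}u}{\mathrm{d}y}(y_0)\ge\Gamma^2\btr{\nabla\tilde\omega}(y_0)\ge\frac{\Gamma^2\sinh^2\xi}{\sqrt8}.
\end{align}
On the other hand, $u$ is rotationally symmetric. A circle of latitude of length $2\pi\rho$ bounds a cap of area at most $2\pi\rho^2$. The divergence theorem on this cap gives $2\pi\rho\btr{\nabla u}\le\sqrt{2\pi}\,\rho\,\norm{\Delta u}_{L^2}$ on the circle. Hence $\max\btr{\nabla u}\le C\norm{u}_{W^{2,2}}$, and the claim follows from \eqref{eq_opt1} and \eqref{eq_opt2}.
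\end{proof}

As a consequence of Theorem \ref{thm_main}, the sign condition and the $\kappa$-bound can also be removed from the compactness result \cite[Theorem 6.3]{W}.

\begin{kor}\label{kor_sequences}
Let $(\Sigma_i)$ be a sequence of spacelike cross sections with $\btr{\Sigma_i}\norm{\Ao_i}^2_{L^2(\Sigma_i)}\to0$ and $\sup_i\Gamma_i<\infty$. Then, along a subsequence, $\bZ_i/r_{\bZ_i}$ converges to a future-pointing unit timelike vector $z$, and $\omega_i/r_i\to\omega_z$ in $W^{2,2}(\Sbb^2)$.
\end{kor}
\begin{proof}
The vectors $\bZ_i/r_{\bZ_i}$ lie in a compact subset of the unit hyperboloid, so a subsequence converges to some $z$. By Lemma \ref{lem_linear}, $\btr{r_i/r_{\bZ_i}-1}\le4\delta_i\to0$. Hence $\omega_{\bZ_i}/r_i\to\omega_z$ smoothly along this subsequence. By \eqref{eq_main1}, $\norm{\omega_i-\omega_{\bZ_i}}_{W^{2,2}}/r_i\le C\,\Gamma_i^2\delta_ie^{2\delta_i}\to0$.
\end{proof}

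\section{Comments}\label{sec_comments}

Since every conformally round metric is induced on some cross section, the results of Section \ref{sec_estimate} can be read intrinsically. For $n=3$, the Gauss equation gives $\mathrm{R}=\frac23\HH$ and $\mathring{\Ric}=\frac16\Ao$. Theorem \ref{thm_schur} then says that every metric $g$ in the conformal class of the round $\Sbb^3$ satisfies
\[
\int\Big(\mathrm{R}-\fint\mathrm{R}\dd\mu_g\Big)^2\dd\mu_g\le\frac{75}{2}\int\btr{\mathring{\Ric}}^2\dd\mu_g,
\]
and that $\frac{75}{2}$ is optimal. Under the sign conditions of \cite{DT,GW3}, the optimal constant is $24$. Proposition \ref{prop_sobolev} says that the round metrics maximize
\[
\operatorname{Vol}(g)^{1/3}\int\big(\mathrm{R}^2-\lambda\btr{\mathring{\Ric}}^2\big)\dd\mu_g
\]
in their conformal class for $\lambda=\frac{75}{2}$, and hence for all $\lambda\ge\frac{75}{2}$. For $\lambda<\frac{75}{2}$, the examples in the proof of Theorem \ref{thm_schur} show that this functional is unbounded from above. For $\lambda=\frac{192}{5}$, the integral is a positive multiple of the total $Q$-curvature, and we recover the inequality of \cite{YZ,HY}.

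The two optimality results come from different degenerations. The growth in \eqref{eq_main1} is produced by long necks of positive curvature, whose ends lie over two points of $\Sbb^2$. The constant $5$ in Corollary \ref{kor_five} is approached by cross sections that escape to infinity along a whole circle of null generators, and by \cite[Theorem 4.11]{W} their spacetime mean curvature has to change sign. We have not tried to find the best numerical value of the constant $C$ in Theorem \ref{thm_main}.

\end{document}
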